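\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{About $(c\,2^n/n)^{2^n}$ orthogonal product bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the orthogonal product bases of $n$ qubits form $((c+o(1))2^n/n)^{2^n}$ equivalence classes for a constant $c>0$; the previous bounds were $2^{\Omega(2^n)}$ and $2^{O(n^22^n)}$. The proof rests on an entropy bound for periodic cube tilings, which also shows that the number of maximal classes is $n^{\Theta(2^n)}$.
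\end{abstract}

\section{Introduction}

An \emph{orthogonal product basis} of $n$ qubits is an orthonormal basis of $(\mathbb C^2)^{\otimes n}$ all of whose members are tensor products of $n$ vectors. Its combinatorial type is recorded by a $2^n\times n$ \emph{formal matrix}, with a row for each basis vector and a column for each tensor factor. Each column has its own letters: parallel vectors get the same letter, and orthogonal vectors get a \emph{complementary pair} $a,a^\perp$. Any two rows contain complementary letters in some column, and every matrix with this property comes from a basis. Two formal matrices are \emph{equivalent} if one is obtained from the other by permuting rows, permuting columns and renaming letters so that complementary pairs are preserved.

These bases have been studied extensively since Bennett et al.\ \cite{Bennett} found that local measurements cannot always tell their members apart, although no entanglement is present. The same matrices describe $2\mathbb Z^n$-periodic tilings of $\mathbb R^n$ by unit cubes; see Kisielewicz and Przes{\l}awski \cite{KP} and Dutour Sikiri\'c and Itoh \cite{DI}.

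A basic problem in the classification of product bases is to find the number $a_n$ of equivalence classes. Lebl, Shakeel and Wallach \cite{LSW} translated the classification into edge colorings of the hypercube. They showed that a basis uses at most $2^n-1$ complementary pairs, and they described the bases that attain this number. Chen and {\DJ}okovi\'c \cite{CD} carried out the classification for four qubits. For large $n$, the best bounds are due to Zhao and Chen \cite{ZC}, who proved
\[
2^{\Omega(2^n)}\le a_n\le 2^{O(n^22^n)}.
\]

Our main result closes the gap of $n^2$ between these exponents, and determines $\log a_n$ with an error of $o(2^n)$.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that
\[
a_n=\left((c+o(1))\,\frac{2^n}{n}\right)^{2^n}.
\]
\end{thm}

The constant is defined by an optimization problem on binary trees in Section~\ref{sec:trees}. The bases in our lower bound have a simple form, which gives the following.

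\begin{cor}\label{cor:local}
The same formula, with the same $c$, holds for the number of classes whose bases can be distinguished by measuring the qubits one after another, each measurement depending on the earlier outcomes.
\end{cor}

A class is \emph{maximal} if its matrices cannot be obtained from another formal matrix by identifying complementary pairs. Every product basis lies in the family parametrized by some maximal class, so these are the classes that a classification has to list; there are $33$ of them for $n=4$ \cite{CD}. Let $m_n$ be their number. We know of no earlier upper bound for $m_n$ other than $m_n\le a_n$.

\begin{thm}\label{thm:max}
The number of maximal classes satisfies $m_n=n^{\Theta(2^n)}$.
\end{thm}

Both theorems depend on a count of cube tilings. Let $T(n,s)$ be the number of tilings of the torus $\mathbb R^n/2\mathbb Z^n$ by axis-parallel unit cubes with corners in $\frac1s\mathbb Z^n$. For $s=2$ these tilings correspond to the unique sink orientations of the $n$-cube \cite{Schurr}, and Matou\v sek \cite{Mat} proved that there are $n^{\Theta(2^n)}$ of those. We need a bound in which $s$ grows with $n$.

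\begin{thm}\label{thm:tilings}
As $n\to\infty$, we have $T(n,s)=(ns)^{\Theta(2^n)}$ uniformly in $s\ge2$.
\end{thm}

To prove Theorem~\ref{thm:tilings}, we expose the cubes in a random order, as in Radhakrishnan's proof of Bregman's theorem \cite{R}. Counting the options for the next cube loses a factor $\log\log(ns)$ in the exponent, and we remove this loss by splitting the exposed cubes into two independent samples. For Theorem~\ref{thm:main} we also prove a stability version of the extremal result of \cite{LSW}.

\medskip
\textbf{Notation.}
Throughout, $N=2^n$ and $[n]=\{1,\dots,n\}$. The hypercube $Q_n$ has vertex set $\{0,1\}^n$. We write $x^i$ for $x$ with its $i$th coordinate flipped, and say that the edge $xx^i$ has \emph{direction} $i$. Logarithms and the entropy $H$ are natural unless a base is shown. All implied constants are absolute.

\medskip
\textbf{Outline of the paper.}
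Section~\ref{sec:lemma} contains the upper bound for tilings, Lemma~\ref{lem:main}. In Section~\ref{sec:simple} we pass from bases to tilings, obtain a first bound for $a_n$, and finish the proofs of Theorems~\ref{thm:max} and~\ref{thm:tilings}. In Section~\ref{sec:sharp} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:local}. Two elementary claims are proved in the appendices.

\section{Main Lemma}\label{sec:lemma}

Fix $s\ge2$ and let $\Omega=\{0,1\}^{[n]\times[s]}$. We call the pairs $(i,a)\in[n]\times[s]$ \emph{variables}. For $x\in\{0,1\}^n$ and $v\in[s]^n$, the \emph{box} at \emph{position} $x$ with \emph{color vector} $v$ is
\[
B(x,v)=\{\omega\in\Omega \,:\, \omega(i,v_i)=x_i \text{ for all } i\}.
\]
Two boxes are disjoint exactly when they fix some variable to opposite values. This is also the condition for the corresponding unit cubes of the torus, where $B(x,v)$ stands for the cube with corner $(x_i+(v_i-1)/s)_{i\in[n]}$, to have disjoint interiors. So $T(n,s)$ counts the partitions of $\Omega$ into boxes, which we call \emph{tilings}.

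A tiling has $N$ boxes, one at each position. Thus tilings are the same as maps $\varphi:\{0,1\}^n\to[s]^n$ such that
\begin{equation}\label{eq:adm}
\text{for all } x\ne y \text{ there is an } i \text{ with } x_i\ne y_i \text{ and } \varphi_i(x)=\varphi_i(y).
\end{equation}
Taking $y=x^i$ shows that $\varphi_i(x)=\varphi_i(x^i)$, so we may view this value as the color of the edge $xx^i$. Put
\[
L=2\log(ns+1)>2.
\]

\begin{lem}\label{lem:main}
For all $n\ge1$ and $s\ge2$ we have $\log T(n,s)=O(NL)$.
\end{lem}

We first prove a weaker bound in a more general setting, which we will also need. The \emph{degree} of a box with respect to a tiling $\T$ is the number of boxes of $\T$ that it meets.

\begin{claim}\label{cl:degree}
Fix a tiling $\T$, a point $\omega\in\Omega$ and an integer $j\ge0$. At most $e^{Lj}$ boxes contain $\omega$ and have degree less than $2^{j+1}$.
\end{claim}

\begin{proof}
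Let $B$ be such a box. Some $U\in\T$ covers more than a $2^{-j-1}$ fraction of $B$. This fraction is $2^{-d}$, where $d$ is the number of coordinates in which the color vectors of $U$ and $B$ differ, so $d\le j$. Hence $\omega$ can be moved into $U$ by flipping at most $j$ variables, which leaves at most $(ns+1)^j$ choices for $U$. Given $U$ and $\omega$, the box $B$ is determined by the at most $j$ variables that it fixes and $U$ does not.
\end{proof}

For $0<t\le1$ let $J(t)=\lceil 2\log_2(4L/t)\rceil\ge6$. If $j\ge J(t)$, then $2^j-1\ge2^{j-1}\ge j2^{j/2-1}\ge 2Lj/t$, and so
\begin{equation}\label{eq:tail}
e^{Lj}(1-t)^{2^j-1}\le e^{-Lj}.
\end{equation}

We use the random-order method in the following form.

\begin{lem}[Palmer and P\'alv\"olgyi \cite{PP}]\label{lem:PP}
Let $S$ be a nonempty finite set of $m$-tuples and let $\pi$ be a random ordering of $[m]$. For $\sigma\in S$, let $X_i(\sigma,\pi)$ be the number of values taken in coordinate $i$ by the members of $S$ that agree with $\sigma$ in all coordinates preceding $i$ in $\pi$. Then
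\[
\log|S|\le\sum_{i=1}^m\max_{\sigma\in S}E_\pi[\log X_i(\sigma,\pi)].
\]
\end{lem}

\begin{lem}\label{lem:parts}
Let $\Pi$ be a partition of $\{0,1\}^n$ into $m$ parts of size at most $2^k$. The number of tilings whose color vectors are constant on each part is at most $\exp(O(mL(k+\log L)))$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:PP} to the $m$-tuples of color vectors. As in \cite{LL}, order the parts by independent uniform times in $[0,1]$. Fix a tiling, a part with time $t$, and a vertex $x$ of this part. If $v$ is one of the $X$ possible color vectors for this part, then $B(x,v)$ is disjoint from all the boxes at positions in earlier parts. If $B(x,v)$ has degree at least $2^j$ with $j\ge k$, then it meets boxes from at least $2^{j-k}-1$ other parts, and all of these must come later.

All the boxes $B(x,v)$ contain the point given by $\omega(i,a)=x_i$. So Claim~\ref{cl:degree} and \eqref{eq:tail} give
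\[
E[X\mid t]\le\sum_{j<k+J(t)}e^{Lj}+\sum_{j\ge k+J(t)}e^{Lj}(1-t)^{2^{j-k}-1}\le e^{L(k+J(t))}.
\]
By Jensen's inequality, $E[\log X]\le L\big(k+\int_0^1J(t)\,dt\big)=O(L(k+\log L))$.
\end{proof}

With $k=0$ this proves Lemma~\ref{lem:main} up to a factor $\log L$. To remove this factor we need some facts about subcube partitions, proved in Appendix~\ref{app:pieces}.

\begin{claim}\label{cl:pieces}
Let a Boolean cube be partitioned into $D$ subcubes, called pieces. Let $Y$ be the set of variables fixed by the piece that contains a uniformly random point.
\begin{enumerate}
\item[(a)] Every piece fixes at most $D-1$ variables, and $E|Y|\le\log_2D$.
\item[(b)] For $m\ge1$, the expected number of variables in $Y$ that are fixed by at most $m$ pieces is at most $2\log_2(2m)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Choose a tiling $\T$ and a point $\omega\in\Omega$ uniformly and independently, and let $U$ be the box of $\T$ containing $\omega$. A \emph{$t$-sample} of a set contains each of its elements independently with probability $t$. Let $R_t$ be a $t$-sample of $\T$ and $R_t^-$ a $t$-sample of $\T\setminus\{U\}$, and put
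\[
g(t)=H(U\mid\omega,R_t),\qquad g^-(t)=H(U\mid\omega,R_t^-).
\]
The pair $(\omega,R_t)$ determines whether $U\in R_t$, and if so it determines $U$. Hence $g(t)=(1-t)g^-(t)$. Also $g^-$ is non-increasing, since a sample can be thinned.

For $x\in\{0,1\}^n$ define $\omega_x\in\Omega$ by $\omega_x(i,a)=\omega(i,a)+x_i \bmod 2$. Each $\omega_x$ is uniform, and every box contains exactly one of these $N$ points. Give the points independent uniform times in $[0,1]$ and expose their boxes in this order. If $\omega_x$ has time $t$, then the earlier boxes form a $t$-sample of the other $N-1$ boxes of $\T$. So the chain rule gives
\begin{equation}\label{eq:area}
\log T(n,s)=H(\T)\le N\int_0^1g^-(t)\,dt\le2N\int_0^{1/2}g^-(t)\,dt\le4N\int_0^{1/2}g(t)\,dt.
\end{equation}

Fix $t\le1/2$ and put $p=t/2$. Let $R'$ and $R''$ be independent $p$-samples of $\T$. They can be generated from $R_t$ with independent extra randomness, so $g(t)\le H(U\mid\omega,R',R'')$.

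We use the first sample to approximate $U$. Let $\T'$ be the first tiling, in some fixed order, that contains $R'$. Let $V$ be the box of $\T'$ containing $\omega$, and let $D$ be the degree of $V$ with respect to $\T$. If $D>1$, then $V\notin R'$, so $V$ is disjoint from every box of $R'$. By Claim~\ref{cl:degree}, the union bound and \eqref{eq:tail},
\[
\Pr[2^j\le D<2^{j+1}]\le e^{Lj}(1-p)^{2^j}\le e^{-Lj}\qquad\text{for } j\ge J(p).
\]
It follows that
\begin{equation}\label{eq:D}
E[\log^2D]=O(\log^2(L/t)).
\end{equation}

We use the second sample to describe how $U$ differs from $V$. The boxes $W\in\T$ that meet $V$ cut it into $D$ pieces. Within $V$, the piece $W\cap V$ fixes the set $Y(W)$ of variables that are fixed by $W$ and not by $V$. The box $U$ is determined by $\omega$, $V$ and $Y(U)$. Call a variable \emph{seen} if it lies in $Y(W)$ for some $W\in R''$ that meets $V$. The set of seen variables is determined by $V$ and $R''$, and it has at most $D^2$ elements by Claim~\ref{cl:pieces}(a).

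Let $d=|Y(U)|$, and let $u$ be the number of unseen variables in $Y(U)$. Encode $Y(U)$ as a list followed by a stop symbol. In each step we choose one of the three options `seen', `unseen' and `stop'; then we name a seen variable among the seen ones, or an unseen variable among all $ns$. Entropy is at most the expected length of a prefix code, so
\begin{equation}\label{eq:code}
g(t)\le E\big[(d+1)\log3+2d\log D+u\log(ns)\big].
\end{equation}

Condition on $\T$, $R'$ and $V$. Then $\omega$ is uniform in $V$ and independent of $R''$, so $E[d]\le\log_2D$ by Claim~\ref{cl:pieces}(a). A variable fixed by exactly $r$ pieces is unseen with probability $(1-p)^r=\sum_{m\ge r}p(1-p)^m$. Hence Claim~\ref{cl:pieces}(b) and Jensen's inequality for the geometric distribution give
\[
E[u]\le\sum_{m\ge1}p(1-p)^{m-1}\cdot2\log_2(2m)\le2\log_2(2/p).
\]
Together with \eqref{eq:D} and \eqref{eq:code}, this yields $g(t)=O(\log^2(L/t)+L\log(1/t))$. The integral of this function over $(0,1/2]$ is $O(L)$, and \eqref{eq:area} finishes the proof.
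\end{proof}

\section{General method and a simple bound for $a_n$}\label{sec:simple}

In this section we attach to each basis a \emph{skeleton}, which records only its local structure, and count the skeletons with Lemma~\ref{lem:main}.

\subsection{From bases to colorings of the hypercube}

We recall the translation of Lebl, Shakeel and Wallach \cite{LSW}. A \emph{coloring} $\chi$ is a partition of the edges of $Q_n$ into \emph{color classes}, each consisting of edges of a single direction. Write $\chi_i(x)$ for the color class of $xx^i$. The coloring is \emph{admissible} if \eqref{eq:adm} holds with $\chi$ in place of $\varphi$.

Given a formal matrix, assign the values $0$ and $1$ to the two letters of each complementary pair. The rows become distinct $0$-$1$ vectors, so they are identified with the vertices of $Q_n$. Rows $x$ and $x^i$ must have complementary letters in column $i$, and we color the edge $xx^i$ by this pair. The result is an admissible coloring. Conversely, an admissible coloring determines a formal matrix up to equivalence. Since the only choices are the order of the columns and the values of the letters, we obtain the following.

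\begin{prop}\label{prop:translate}
Every admissible coloring arises from exactly one equivalence class, and a class that uses $r$ complementary pairs gives at least one and at most $n!\,2^r$ colorings. A class is maximal if and only if its colorings have no proper admissible refinement.
\end{prop}

We call such colorings \emph{maximal} as well.

\begin{defi}[Skeleton]
Two edges are \emph{linked} in $\chi$ if they are opposite edges of a $2$-dimensional face and have the same color. The connected components of this relation are the \emph{patches} of $\chi$. The partition of the edges into patches is the \emph{skeleton} of $\chi$.
\end{defi}

Let $\chi$ be admissible. Write $K_i(x)$ for the vertex set of the patch containing $xx^i$. The \emph{size} of a patch is its number of vertices. Let $P_i$ be the number of patches of direction $i$, and let $P=\sum_iP_i$. Applying \eqref{eq:adm} to two opposite vertices of a $2$-dimensional face shows that
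\begin{equation}\label{eq:face}
x^j\in K_i(x)\quad\text{or}\quad x^i\in K_j(x)\qquad\text{for all } x \text{ and all } i\ne j.
\end{equation}
For a patch of direction $i$ with vertex set $K$, define $\psi_K(x)=(-1)^{x_i}\one_K(x)$. We use the inner product $\langle f,h\rangle=\sum_xf(x)h(x)$.

\begin{prop}\label{prop:orth}
The functions $\psi_K$ are orthogonal to each other and to the constant function. In particular $P\le N-1$, and every vertex $x$ satisfies
\[
\delta(x):=1-\sum_{i=1}^n\frac1{|K_i(x)|}\ge0.
\]
Moreover, $\sum_x\delta(x)=N-P$.
\end{prop}

\begin{proof}
Each $\psi_K$ has sum zero, and distinct patches of the same direction have disjoint vertex sets. Let $K$ and $K'$ have directions $i\ne j$. The face through $x$ with directions $i$ and $j$ contributes
\[
\pm\big(\one_K(x)-\one_K(x^j)\big)\big(\one_{K'}(x)-\one_{K'}(x^i)\big)
\]
to $\langle\psi_K,\psi_{K'}\rangle$, and this vanishes by \eqref{eq:face}. The inequality $\delta(x)\ge0$ is Bessel's inequality for the indicator function of $x$. Finally, each patch contributes exactly $1$ to $\sum_x\sum_i1/|K_i(x)|$.
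\end{proof}

As color classes are unions of patches, this recovers the bound $2^n-1$ of \cite{LSW}.

\subsection{Simple bound for $a_n$}

From now on $s=n^4$ unless stated otherwise, so that $L=O(\log n)$. Giving each color class of an admissible coloring $\chi$ a value in $[s]$ produces a tiling $\varphi$. A \emph{false pair} is a pair of opposite edges of a $2$-dimensional face that have the same color in $\varphi$ but not in $\chi$.

There are at most $n^2N$ pairs of opposite edges. If the values are chosen uniformly and independently, each pair is false with probability at most $1/s$. So for every $\chi$ we can fix a tiling $\varphi$ with at most $N/n^2$ false pairs. The number of possible sets of false pairs is then at most
\begin{equation}\label{eq:false}
(n^2N+1)^{N/n^2}=e^{o(N)}.
\end{equation}
The tiling and its false pairs determine which edges are linked. Thus Lemma~\ref{lem:main} gives the following.

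\begin{prop}\label{prop:skeletons}
The admissible colorings of $Q_n$ have at most $e^{O(N\log n)}$ different skeletons.
\end{prop}

A skeleton has fewer than $N$ patches, and they can be grouped into color classes in at most $N^N$ ways. Hence $\log_2a_n\le nN+O(N\log n)$, which is already the correct leading term.

\subsection{Maximal classes and tilings}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $\chi$ be a maximal coloring. We rebuild it from its skeleton. As long as the current partition is not admissible, take the first pair $x,y$ that violates \eqref{eq:adm}. Record a direction $i$ with $x_i\ne y_i$ and $\chi_i(x)=\chi_i(y)$, and merge the two parts containing $xx^i$ and $yy^i$. After fewer than $N$ steps we reach an admissible refinement of $\chi$, which must be $\chi$ itself. So each skeleton belongs to at most $(n+1)^N$ maximal colorings, and Proposition~\ref{prop:skeletons} gives $m_n\le n^{O(N)}$.

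For the lower bound we use perfect matchings, as Matou\v sek \cite{Mat} did for unique sink orientations. By the van der Waerden bound for permanents \cite{Eg,Fa}, $Q_n$ has at least $(n/e)^{N/2}$ perfect matchings. Given one of them, $M$, make each of its edges a color class, and let the remaining edges of each direction form one color class.

This coloring is admissible. Indeed, let $x\ne y$, and let $i$ and $j$ be the directions of the edges of $M$ at $x$ and $y$. Condition \eqref{eq:adm} holds if $x$ and $y$ are adjacent, or if they differ in a coordinate other than $i$ and $j$. In the remaining case $x^i=y^j$ would be matched to both $x$ and $y$, which is impossible.

Refine the coloring to a maximal one. By \eqref{eq:face}, the one-edge color classes of an admissible coloring form a matching. Here this matching contains $M$, so it equals $M$. Thus different matchings give different maximal colorings, and by Propositions~\ref{prop:translate} and~\ref{prop:orth},
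\[
m_n\ge\frac{(n/e)^{N/2}}{n!\,2^N}=n^{(1/2-o(1))N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tilings}]
Let $s\ge2$ be arbitrary. The upper bound is Lemma~\ref{lem:main}. For the lower bound, give the edges of a perfect matching arbitrary colors from $\{2,\dots,s\}$ and all other edges color $1$. As we have just seen, this satisfies \eqref{eq:adm}. Hence $T(n,s)\ge(n(s-1)/e)^{N/2}$.
\end{proof}

\section{Sharp bound for $a_n$}\label{sec:sharp}

Each additional patch multiplies the number of colorings with a given skeleton by roughly $N/n$. So only the skeletons with almost $N$ patches matter, and we now describe these.

\subsection{Trees and blocks}\label{sec:trees}

\begin{defi}[Tree]
Let $S$ be a finite set of directions. If $S=\emptyset$, the only \emph{$S$-tree} is the empty tree. Otherwise an $S$-tree consists of a root labeled by some $i\in S$ and an ordered pair of $(S\setminus\{i\})$-trees.
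\end{defi}

An $S$-tree partitions the edges of a subcube with direction set $S$ into $2^{|S|}-1$ parts, one for each node. If the root has label $i$, then the edges of direction $i$ form one part, and the two subtrees partition the two facets that these edges join. Different trees give different partitions.

For a vector $q$ of nonnegative weights on the directions, the \emph{weight} of a tree is the product of $q_i$ over the labels $i$ of its nodes. Let $Z_S(q)$ be the total weight of all $S$-trees, so that
\[
Z_\emptyset(q)=1,\qquad Z_S(q)=\sum_{i\in S}q_i\,Z_{S\setminus\{i\}}(q)^2.
\]
Define
\[
z_k=\max\big\{Z_{[k]}(q)^{1/2^k} \,:\, q_i\ge0,\ q_1+\dots+q_k\le1\big\}.
\]

\begin{claim}\label{cl:limit}
The limit $z=\lim_{k\to\infty}z_k$ exists, and $1/4\le z\le1$.
\end{claim}

See Appendix~\ref{app:limit} for the proof. The constant in Theorem~\ref{thm:main} is
\[
c=\frac{z}{e\log2}.
\]

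\begin{defi}[Block]
A \emph{$k$-block} of an admissible coloring is a $k$-dimensional subcube $B$ for which there is a tree such that every part of the resulting partition of the edges of $B$ is a patch. In particular, every vertex is a $0$-block.
\end{defi}

\begin{claim}\label{cl:block}
Let $B$ be a $k$-block and $x\in B$.
\begin{enumerate}
\item[(a)] The patches at $x$ in the directions of $B$ lie inside $B$ and have sizes $2,4,\dots,2^k$.
\item[(b)] If $\ell$ is not a direction of $B$, then $B\subset K_\ell(x)$, and so $|K_\ell(x)|\ge2^{k+1}$.
\item[(c)] Distinct $k$-blocks are disjoint.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) follows from the definition. For an edge $yy^i$ of $B$ we have $y^\ell\notin K_i(y)$ by (a), so $y^i\in K_\ell(y)$ by \eqref{eq:face}. As $B$ is connected, this proves (b). For $k\ge1$, parts (a) and (b) show that $B$ is the vertex set of the only patch of size $2^k$ at $x$, which proves (c).
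\end{proof}

Lebl, Shakeel and Wallach \cite{LSW} proved that an admissible coloring with $N-1$ colors comes from a tree. The next lemma is a stability version of their theorem. We call $\Delta=N-P$ the \emph{deficiency} of a coloring.

\begin{lem}\label{lem:stability}
In an admissible coloring of deficiency $\Delta$, the number $b_k$ of vertices that lie in no $k$-block satisfies $b_k\le2^{k^2+6k}\Delta$ for all $0\le k\le n$.
\end{lem}

\begin{proof}
Let $0\le j<n$, and call a vertex \emph{bad} if it lies in no $j$-block. We show that a vertex $x$ lies in a $(j+1)$-block provided that
\begin{enumerate}
\item[(i)] $x$ is not bad,
\item[(ii)] $\delta(x)\le2^{-j}/36$, and
\item[(iii)] no patch at $x$ of size less than $2^{j+2}$ contains a bad vertex.
\end{enumerate}
By Proposition~\ref{prop:orth}, at most $36\cdot2^j\Delta$ vertices violate (ii). By the same proposition, a vertex lies in at most $2^{j+2}$ patches of size less than $2^{j+2}$, so at most $4^{j+2}b_j$ vertices violate (iii). It will follow that $b_{j+1}+\Delta\le2^{2j+7}(b_j+\Delta)$, which proves the lemma as $b_0=0$.

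So let $x$ satisfy (i)--(iii), and let $B$ be its $j$-block. Below, $\ell$ and $m$ range over the directions that are not directions of $B$. Put
\[
K_\ell=K_\ell(x),\qquad u_\ell=2^j/|K_\ell|,\qquad \eta=2^j\delta(x)\le1/36.
\]
Claim~\ref{cl:block}(a) gives $\sum_\ell u_\ell=1-\eta$. Consider the function
\[
h=\one_B-\sum_\ell u_\ell(-1)^{x_\ell}\psi_{K_\ell}.
\]
By Claim~\ref{cl:block}(b) we have $\langle\one_B,(-1)^{x_\ell}\psi_{K_\ell}\rangle=2^j$, so orthogonality gives
\[
\|h\|^2=2^j-2^j\sum_\ell u_\ell=2^j\eta.
\]
The sets $B^\ell=\{y^\ell:y\in B\}$ are pairwise disjoint. Therefore the averages $h_\ell$ of $h$ over these sets satisfy $\sum_\ell h_\ell^2\le\eta$.

For $m\ne\ell$, let $\theta_{m\ell}$ be the fraction of $B^\ell$ that lies in $K_m$. Then
\[
h_\ell=u_\ell-\sum_{m\ne\ell}u_m\theta_{m\ell}.
\]
Applying \eqref{eq:face} at every vertex of $B$ shows that $\theta_{m\ell}+\theta_{\ell m}\ge1$. With $A=\sum_\ell u_\ell^2$, the Cauchy--Schwarz inequality now gives
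\[
-\sqrt{\eta A}\le\sum_\ell u_\ell h_\ell\le A-\sum_{\ell<m}u_\ell u_m=\frac{3A-(1-\eta)^2}2.
\]
If $u_\ell\le1/4$ for all $\ell$, then $A\le1/4$. The left side is then at least $-1/12$, while the right side is less than $-0.09$, a contradiction. Hence $|K_\ell|<2^{j+2}$ for some $\ell$.

By (iii), every vertex of $K_\ell$ lies in a $j$-block. Since $|K_\ell|\ge2^{j+1}$, Claim~\ref{cl:block} shows that $\ell$ is not a direction of any of these blocks, and that they are all contained in $K_\ell$. So each of the two halves into which coordinate $\ell$ splits $K_\ell$ is a disjoint union of $j$-blocks. Each half has fewer than $2^{j+1}$ vertices, so it is a single $j$-block. Thus $K_\ell=B\cup B^\ell$ is a $(j+1)$-block.
\end{proof}

\subsection{Final calculations}

Put $M=N/(n\log2)$ and $\lambda=M/e$. Theorem~\ref{thm:main} states that $a_n=(z\lambda)^Ne^{o(N)}$.

\begin{proof}[Proof of the upper bound]
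We count admissible colorings. At most $\prod_i\mathrm{Bell}(P_i)$ of them have a given skeleton, where $\mathrm{Bell}(r)$ is the number of partitions of an $r$-element set. The exponential generating function of these numbers is $\exp(e^y-1)$, so $\mathrm{Bell}(r)\le r!\,y^{-r}\exp(e^y)$ for every $y>0$. Take $y=\log(N/n^2)$ and use $r!\le er(r/e)^r$. With $q_i=P_i/N$, we get
\begin{equation}\label{eq:bell}
\prod_{i=1}^n\mathrm{Bell}(P_i)\le e^{o(N)}\,\lambda^{N-\Delta}\prod_{i=1}^nq_i^{P_i}.
\end{equation}
Note that $\sum_iq_i\le1$.

By \eqref{eq:bell} and Proposition~\ref{prop:skeletons}, the number of colorings with $\Delta\ge N(\log n)^2/n$ is at most
\[
\lambda^N\exp\big(O(N\log n)-\Omega(N\log^2n)\big)=o\big((z\lambda)^N\big).
\]
So assume that $\Delta<N(\log n)^2/n$, and let $k=\lceil4\log_2\log n\rceil$. By Lemma~\ref{lem:stability}, $b_k\le Nn^{-1+o(1)}$. Let $\Pi$ be the partition of the vertices into the $k$-blocks and $b_k$ singletons. For large $n$ it has at most $m=\lfloor 2N/2^k\rfloor=O(N/\log^4n)$ parts. We can specify $\Pi$ by repeatedly naming the directions of the part that contains the first uncovered vertex. So there are at most $(n^k+1)^m=e^{o(N)}$ possibilities for $\Pi$.

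Let $\varphi$ be the tiling with few false pairs that we fixed in Section~\ref{sec:simple}. Obtain $\tilde\varphi$ from it by giving color $1$ to every edge inside a $k$-block. This is again a tiling. Indeed, by Claim~\ref{cl:block}(b), the $2^k$ boxes at the positions of a $k$-block agree in the $n-k$ directions outside the block. They therefore partition the subcube of $\Omega$ defined by these $n-k$ conditions, and they partition the same subcube after the change. The color vectors of $\tilde\varphi$ are constant on each part of $\Pi$. By Lemma~\ref{lem:parts}, for a given $\Pi$ the number of possibilities for $\tilde\varphi$ is at most $\exp(O(mL(k+\log L)))=e^{o(N)}$.

The skeleton is determined by $\Pi$, $\tilde\varphi$, the false pairs of $\varphi$, and one tree for each $k$-block: the trees give the patches inside the blocks, and the other data give all links between the remaining edges. Fix $\Pi$, $\tilde\varphi$, the false pairs and the numbers $P_1,\dots,P_n$. By the above and \eqref{eq:false}, there are $e^{o(N)}$ ways to do so.

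Now $q$ is fixed. Each node of a tree accounts for one patch and $q_i\le1$, so $\prod_iq_i^{P_i}$ is at most the product of the weights of the trees. Write $S(B)$ for the direction set of a block $B$. Summing \eqref{eq:bell} over all choices of the trees gives at most
\[
e^{o(N)}\lambda^N\prod_{B}Z_{S(B)}(q)\le e^{o(N)}\lambda^Nz_k^{N-b_k}=(z\lambda)^Ne^{o(N)},
\]
where the last step uses $k\to\infty$ and $b_k=o(N)$.
\end{proof}

\begin{proof}[Proof of the lower bound and of Corollary~\ref{cor:local}]
Now let $k=\lceil2\log_2n\rceil$, and let $q$ attain the maximum in the definition of $z_k$. For each $i\in[k]$ take a separate palette of
\[
M_i=\lceil(1-1/n)q_iM\rceil+2n^3
\]
colors. For large $n$ we have $\sum_iM_i\le M$.

Split $Q_n$ into $N/2^k$ subcubes with direction set $[k]$, and choose a $[k]$-tree for each. For each $\ell>k$, let all the edges of direction $\ell$ form one color class. Give each part of direction $i$ defined by the trees a color from the $i$th palette, in such a way that two parts containing opposite edges of a $2$-dimensional face get different colors. The result is admissible. Two vertices in different subcubes satisfy \eqref{eq:adm} in a direction $\ell>k$, and two vertices in the same subcube satisfy it in the direction of the node at which the tree separates them.

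A part has at most $2^{k-1}\le n^2$ edges, so it must avoid the colors of at most $n^3$ other parts. Coloring greedily, we have at least $(1-1/n)q_iM$ choices for each part of direction $i$. Hence the number of ways to choose the trees and the colors is at least
\[
\Big[\big((1-1/n)M\big)^{2^k-1}Z_{[k]}(q)\Big]^{N/2^k}=(zM)^Ne^{-o(N)}.
\]

The parts defined by the trees are exactly the patches in the directions $1,\dots,k$. So the coloring, viewed as a partition, determines the trees, and it determines the chosen colors up to a permutation of each palette. Each coloring therefore arises at most $\prod_iM_i!\le N^M=e^N$ times. It has at most $M+n$ color classes, so by Proposition~\ref{prop:translate} an equivalence class accounts for at most $n!\,2^{M+n}=e^{o(N)}$ of our colorings. Altogether,
\[
a_n\ge(zM/e)^Ne^{-o(N)}=(z\lambda)^Ne^{-o(N)}.
\]

In each of these bases, a member can be identified by first measuring the qubits $k+1,\dots,n$, which reveals its subcube, and then following the tree of that subcube. This proves Corollary~\ref{cor:local}.
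\end{proof}

\section{Concluding remarks}

We have identified $c$ only as a limit, and we do not know a closed form for it. Claim~\ref{cl:limit} gives $0.13<c<0.54$.

In Theorems~\ref{thm:max} and~\ref{thm:tilings} we have determined the exponents only up to constant factors. Our lower bound is $m_n\ge n^{(1/2-o(1))2^n}$, and the proof of Lemma~\ref{lem:main} is too wasteful to decide whether $1/2$ is the right constant.

Finally, the translation to the hypercube relies on the fact that a line in $\mathbb C^2$ is orthogonal to exactly one other line. Counting product bases of $(\mathbb C^d)^{\otimes n}$ for $d\ge3$ would require a different description.

\appendix

\section{Proof of Claim~\ref{cl:pieces}}\label{app:pieces}

(a) Take a point of a piece $W$ and flip a variable $y$ that $W$ fixes. The new point lies in another piece, and this piece must fix $y$ to the flipped value, as otherwise it would contain the original point. So different variables $y$ lead to different pieces, and $W$ fixes at most $D-1$ variables. A piece that fixes $d$ variables has probability $2^{-d}$. Hence $E|Y|$ is the entropy of the random piece in bits, which is at most $\log_2D$.

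(b) Call a variable \emph{rare} if at most $m$ pieces fix it, and condition on the values of all other variables. The $D'$ pieces consistent with these values partition the cube of the rare variables. By (a), the conditional expectation of the number of rare variables in $Y$ is at most $\log_2D'$. We may assume that $D'\ge2$.

The largest of the $D'$ pieces fixes at most $\log_2D'$ rare variables. Each of the others is disjoint from it, and so fixes one of these variables too. Thus $D'-1\le(m-1)\log_2D'$, which gives $D'\le m\log_2D'\le2m\sqrt{D'}$. Therefore $\log_2D'\le2\log_2(2m)$.\qed

\section{Proof of Claim~\ref{cl:limit}}\label{app:limit}

If $\sum_iq_i\le1$, then $Z_S(q)\le1$ by induction on $|S|$, so $z_k\le1$. Next take $q_i=2^{-i}$ and the $[k]$-tree that has label $i$ on all $2^{k-i}$ nodes at depth $k-i$. Its weight is $2^{-\sum_ii2^{k-i}}\ge4^{-2^k}$, so $z_k\ge1/4$.

Let $k\ge1$, let $q$ attain the maximum for $z_k$, and put $\varepsilon=2^{-k}$ and $q'=((1-\varepsilon)q,\varepsilon)$. Counting only the trees with root label $k+1$ gives
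\[
Z_{[k+1]}(q')\ge\varepsilon(1-\varepsilon)^{2(2^k-1)}Z_{[k]}(q)^2\ge2^{-k}e^{-2}Z_{[k]}(q)^2.
\]
Hence $\log z_{k+1}\ge\log z_k-(k+2)2^{-k-1}$. The sequence $\log z_k$ is bounded and its decreases have a finite sum, so it converges.\qed

\end{document}
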